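\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\fil}{{\rm fil}}
\newcommand{\modu}{{\rm mod}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\phe}{{\varphi}}

\begin{document}

\centerline{ }
\vspace{45pt}
\centerline{\LARGE An elementary proof that the modulus}
\vspace{3pt}
\centerline{\LARGE of a rational map is well defined}
\vspace{20pt}
\centerline{\large Claude. Autonomous unpublished manuscript}
\vspace{10pt}

\bigskip
\section{Introduction}

Consider a rational map $\phe$ from a normal variety $X$ to a smooth connected
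commutative algebraic group $G$, over a perfect field of characteristic $p>0$.
Kato and Russell \cite{KR} attached to $\phe$ an effective divisor on $X$, its
modulus. It extends the modulus of Rosenlicht and Serre for curves \cite{Se},
and the Albanese varieties with modulus of \cite{Ru} are built on it.
The definition uses an embedding of the unipotent part of $G$ into a direct sum
of Witt vector groups, and the main theorem \cite[Thm.~3.3]{KR} says that the
result is independent of this embedding. In this paper, we give a short proof of
that theorem.

The proof in \cite[\S4, \S5]{KR} studies the graded quotients of a filtration
$\fil^F_\bullet W_n(K)$. It presents them by generators and relations, maps them
to modules of logarithmic differential forms, and shows by the Cartier
isomorphism that these maps are injective. A homomorphism between sums of Witt
vector groups then acts on the forms through a matrix over $k[F]$.
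Intrinsic descriptions of the modulus, or of a non-logarithmic variant of the
filtration, are given by higher local symbols \cite[Prop.~7.5]{KR}, by the
motivic conductor \cite[Thm.~7.20]{RS1}, and by dilatations \cite{RS2}.
Each of these requires further theory.

The proof below uses no differential forms, graded quotients or matrices, and
the residue field does not appear in it. The problem is reduced to a
homomorphism between two single Witt vector groups, and there it is settled by
division with remainder by a polynomial in $F$. Apart from the basic formalism
of Witt vectors and algebraic groups, we quote only the existence of embeddings
into sums of Witt vector groups (\ref{embed}), which the definition of the
modulus already presupposes.

Several ingredients come from earlier work. The filtration $\fil_\bullet$ is
that of Brylinski \cite{Br}. The use of a push out is taken from
\cite[5.4]{KR}, although we form a different one. Comparing pole orders to lower
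a power of $F$, as we do in \S4, also occurs in \cite[Prop.~4.1]{KR}.
Lem.~\ref{lemV} is stated without proof in \cite[2.2]{KR}, and
Prop.~\ref{one}~(1) is \cite[Prop.~5.2~(1)]{KR}. Lem.~\ref{hom} is classical
(cf.\ \cite[V, \S1]{DG}). We prove all three. The formula in Thm.~\ref{unip} is
suggested by the Dieudonn\'e module $\varinjlim_n\Hom(U,W_n)$, but Dieudonn\'e
theory is not used.

We fix notation in \S2, and recall the modulus and state the theorem in \S3.
The proof occupies \S4 and \S5.

\section{Filtrations on Witt vector groups}

Throughout, $K$ denotes a field of characteristic $p>0$ with a normalized
discrete valuation $v_K$ and valuation ring $O_K$, and $k$ denotes a perfect
subfield of $O_K$. Algebraic groups and their homomorphisms are over $k$.

\begin{para}\label{witt}
As in \cite{KR}, a Witt vector of length $n$ is written
$x=(x_{n-1},\dots,x_0)$. We call $x_{n-1}$ its first component; it is additive in
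$x$. Put $[a]=(a,0,\dots,0)$ and $W_0=0$. We have the homomorphisms
\begin{align*}
F&:W_n\to W_n\;;\;\; x\mapsto(x_{n-1}^p,\dots,x_0^p),\\
V&:W_n\to W_{n+1}\;;\;\; x\mapsto(0,x_{n-1},\dots,x_0),\\
R&:W_n\to W_{n-1}\;;\;\; x\mapsto(x_{n-1},\dots,x_1).
\end{align*}
They commute with each other, and $VFR$ is multiplication by $p$.
The ring $W(k)$ acts on $W_n$. Since $k$ is perfect,
$cF^j(x)=F^j(F^{-j}(c)x)$ for $c\in W(k)$.
\end{para}

\begin{para}\label{norm}
For $x\in W_n(K)$, define an integer
$$|x|=\max\{0,\;-p^jv_K(x_j)\;\;(0\leq j\leq n-1)\}.$$
For $x,y\in W_n(K)$ and $c\in W(k)$, we have

\medskip

(1) $|x\pm y|\leq\max(|x|,|y|)$, \quad $|cx|\leq|x|$.

\medskip

(2) $|Fx|=p|x|$, \quad $|Vx|=|x|$, \quad $|Rx|\leq|x|/p$.

\medskip\noindent
Here (2) is immediate. For (1), give $x_i$ and $y_i$ the weight $p^{-i}$. The
component of index $j$ of $x\pm y$ or of $cx$ is a polynomial in the $x_i,y_i$
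with coefficients in $k$, all of whose monomials have weight $p^{-j}$. If
$|x|,|y|\leq m$, each such monomial has valuation $\geq-mp^{-j}$.
\end{para}

\begin{para}\label{r}
For an integer $m\geq0$, the filtrations of \cite[2.2]{KR} are the subgroups
$$\fil_mW_n(K)=\{x\in W_n(K)\;|\;|x|\leq m\},\qquad
\fil^F_mW_n(K)=\sum_{j\geq0}F^j(\fil_mW_n(K)).$$
We write $\fil_m$ and $\fil^F_m$ when the length is clear, and put
$$r(x)=\min\{m\geq0\;|\;x\in\fil^F_mW_n(K)\}.$$
Note that $r(x)=0$ on $W_n(O_K)$. By \ref{witt} and \ref{norm}, each
$F^j(\fil_m)$ is stable under $W(k)$, and we have

\medskip

(1) $r(x\pm y)\leq\max(r(x),r(y))$.

\medskip

(2) $r(cx),\;r(Fx),\;r(Vx)\leq r(x)$ for $c\in W(k)$, \quad and \quad
$r(Rx)\leq r(x)/p$.
\end{para}

\section{The modulus}

\begin{para}\label{embed}
We use the following classical fact (\cite[V, \S1, 2.5]{DG}; see also
\cite[Chap.~VII]{Se}): {\it a commutative unipotent algebraic group over a
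perfect field of characteristic $p>0$ is isomorphic to a closed subgroup of a
finite direct sum of groups $W_n$.}
\end{para}

\begin{para}\label{defmod}
We recall the definition in \cite[\S3]{KR}. Suppose that $k$ is algebraically
closed, and let $X$, $G$, $\phe$ be as in \S1, defined over $k$. Fix a point $v$
of codimension one on $X$, and take for $K$ the function field of $X$, with
$O_K=\sO_{X,v}$. Thus $\phe\in G(K)$.

The group $G$ is an extension of an abelian variety $A$ by $L=L_m\times L_u$,
with $L_m$ a torus and $L_u$ smooth, connected and unipotent. As $A(K)=A(O_K)$
and $L$-torsors over $O_K$ are trivial, there is $l\in L(K)$ with
$\phe-l\in G(O_K)$, unique modulo $L(O_K)$. Let $u\in L_u(K)$ be the unipotent
component of $l$. Choose an embedding
$\iota=(\iota_i)_i:L_u\to\oplus_{i=1}^sW_{n_i}$. The multiplicity of the modulus
at $v$ is
$$\modu_v(\phe)=\begin{cases}0&\text{if }\phe\in G(O_K),\\
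1+\max_i\,r(\iota_i(u))&\text{otherwise},\end{cases}$$
an empty maximum being $0$. Another choice of $l$ changes $\iota_i(u)$ by an
element of $W_{n_i}(O_K)$, and so does not change $r(\iota_i(u))$.

Over an arbitrary perfect field, the modulus is obtained from this case by
Galois descent \cite[3.4]{KR}, with no further choice.
\end{para}

\begin{thm}[Kato--Russell]\label{main}
The integer $\modu_v(\phe)$ is the same for all embeddings $\iota$. The same
value is also obtained from any homomorphism
$\iota:L_u\to\oplus_{i=1}^sW_{n_i}$ with finite kernel.
\end{thm}

The proof is given in \ref{pfmain}.

\section{Two operators which preserve $r$}

\begin{lem}\label{lemV}
For $x\in W_n(K)$, we have $r(Vx)=r(x)$.
\end{lem}

\begin{proof}
Fix $m\geq0$ and put $S_J=\sum_{j=0}^JF^j(\fil_mW_{n+1}(K))$. By \ref{r}~(2), it
is enough to show that $Vx\in S_J$ implies $x\in\fil^F_m$. We use induction on
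$J$. For $J=0$, this holds because $|x|=|Vx|$.

Let $J\geq1$, and write $Vx=y+Fz$ with $y\in\fil_m$ and $z\in S_{J-1}$. Let $a$
be the first component of $z$. Then the first component of $y$ is $-a^p$, so both
$F[a]$ and $[a]$ lie in $\fil_mW_{n+1}(K)$. Hence $z-[a]$ lies in $S_{J-1}$, and
its first component is $0$. By induction, $z-[a]=Vx'$ with $x'\in\fil^F_m$. Now
$V(x-Fx')=y+F[a]\in\fil_m$, so $x-Fx'\in\fil_m$ and $x\in\fil^F_m$.
\end{proof}

\begin{lem}\label{lemP}
Let $P=\sum_{i=0}^dc_iF^i$, where $c_i\in W(k)$ and $c_d$ is a unit. For
$x\in W_n(K)$, we have $r(Px)=r(x)$.
\end{lem}

\begin{proof}
By \ref{r}, $r(Px)\leq r(x)$, and multiplication by a unit preserves $r$. So we
may assume $c_d=1$. Then

\medskip

(1) $|Pw|=p^d|w|$ \quad for all $w\in W_n(K)$.

\medskip\noindent
Indeed, if $|w|>0$, then $|Pw-F^dw|\leq p^{d-1}|w|<|F^dw|$; and if $|w|=0$, both
sides of (1) are $0$. Next, division with remainder gives

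\medskip

(2) $\fil^F_m\subset P(\fil^F_m)+\fil_{p^dm}$ \quad for all $m\geq0$.

\medskip\noindent
In fact, the right hand side is a group which contains $F^j(\fil_m)$ for
$j\leq d$. It contains $F^j(\fil_m)$ for $j>d$ by induction on $j$, because
$F^jz-P(F^{j-d}z)\in\sum_{i<j}F^i(\fil_m)$ for $z\in\fil_m$.

Take $m=r(Px)$. By (2), there is $x'\in\fil^F_m$ with $|P(x-x')|\leq p^dm$. By
(1), $|x-x'|\leq m$. Hence $x\in\fil^F_m$.
\end{proof}

\section{Homomorphisms and the function $r$}

\begin{lem}\label{hom}
Every homomorphism $h:W_n\to W_{n'}$ has the form
$$h=\sum_{e=1}^{\min(n,n')}V^{n'-e}P_eR^{n-e},$$
where $P_e:W_e\to W_e$ is a finite sum $\sum_i[a_{e,i}]F^i$ with $a_{e,i}\in k$.
\end{lem}

\begin{proof}
We use induction on $n'$, the case $n'=0$ being trivial. As the groups are
smooth, identities may be checked on $\bar k$-points. Let $g:W_n\to\G_a$ be the
first component of $h$. It kills $pW_n(\bar k)=VW_{n-1}(\bar k)$. So $g(x)$ is an
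additive polynomial in $x_{n-1}$, say $g(x)=\sum_ia_ix_{n-1}^{p^i}$ with
$a_i\in k$.

If $n'\leq n$, put $P_{n'}=\sum_i[a_i]F^i$; then $h-P_{n'}R^{n-n'}$ has first
component $0$. If $n'>n$, then $g(x)^{p^n}$ is a component of
$V^nF^nR^nh(x)=h(p^nx)=0$, so $h$ itself has first component $0$. In either case
what remains is $Vh'$ for a homomorphism $h':W_n\to W_{n'-1}$, and the induction
hypothesis applies to $h'$.
\end{proof}

\begin{prop}\label{one}
Let $h:W_n\to W_{n'}$ be a homomorphism and let $x\in W_n(K)$.

\medskip

{\rm(1)} $r(h(x))\leq r(x)$.

\medskip

{\rm(2)} If $h$ is not zero on the subgroup $V^{n-1}\G_a$ of $W_n$, then
$r(h(x))=r(x)$.
\end{prop}

\begin{proof}
Write $h$ as in Lem.~\ref{hom}, and let $y_e=V^{n'-e}P_eR^{n-e}x$. By \ref{r}, we
have $r(y_e)\leq r(x)/p^{n-e}$. This proves (1).

In (2), since $R$ kills $V^{n-1}\G_a$, the term with $e=n$ must occur, with
$P_n\neq0$. The leading coefficient of $P_n$ is $[a]$ for some $a\in k^\times$,
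which is a unit. So $r(y_n)=r(x)$ by Lem.~\ref{lemV} and Lem.~\ref{lemP}. As
$r(h(x)-y_n)\leq r(x)/p$, we get $r(x)\leq\max(r(h(x)),\,r(x)/p)$. Hence
$r(x)\leq r(h(x))$.
\end{proof}

\begin{thm}\label{unip}
Let $U$ be a commutative unipotent algebraic group, and let
$\iota=(\iota_i)_i:U\to\oplus_{i=1}^sW_{n_i}$ be a homomorphism with finite
kernel. Then for $u\in U(K)$,
$$\max_i\,r(\iota_i(u))=\max_f\,r(f(u)),$$
where $f$ runs through all homomorphisms $U\to W_n$ for all $n\geq1$.
\end{thm}

\begin{proof}
The $\iota_i$ are among the $f$. So we fix $f:U\to W_n$, and have to show
$r(f(u))\leq\max_ir(\iota_i(u))$.

Let $Q$ be the cokernel of $(\iota,-f):U\to(\oplus_iW_{n_i})\oplus W_n$. It is a
commutative unipotent group, and the canonical homomorphisms
$\alpha_i:W_{n_i}\to Q$ and $\beta:W_n\to Q$ satisfy
$\beta f=\sum_i\alpha_i\iota_i$. The kernel of $\beta$ on $\bar k$-points is
$f(\Ker(\iota)(\bar k))$, which is finite. Hence $\beta$ is not zero on
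$V^{n-1}\G_a$. By \ref{embed} applied to $Q$, there is a homomorphism
$q:Q\to W_{n'}$ such that $q\beta$ is not zero on $V^{n-1}\G_a$. Applying
Prop.~\ref{one}~(2) to $q\beta$ and Prop.~\ref{one}~(1) to the $q\alpha_i$, we
obtain
\[
r(f(u))=r(q\beta f(u))=r\Big(\sum_iq\alpha_i\iota_i(u)\Big)
\leq\max_i\,r(\iota_i(u)).\qedhere
\]
\end{proof}

\begin{para}\label{pfmain}
Proof of Thm.~\ref{main}. Apply Thm.~\ref{unip} to $U=L_u$ and to the point $u$
of \ref{defmod}. For $\phe\notin G(O_K)$, it gives
$$\modu_v(\phe)=1+\max\{r(f(u))\;|\;f\in\Hom(L_u,W_n),\;n\geq1\},$$
and $\iota$ does not appear on the right hand side. \qed
\end{para}

The local theorem \cite[Thm.~5.3]{KR} also follows, for any $K$ and $k$ as in
\S2.

\begin{cor}
Let $h:\oplus_iW_{n_i}\to\oplus_jW_{n'_j}$ be a homomorphism with finite kernel
between finite direct sums. For every $m\geq0$, the inverse image of
$\oplus_j\fil^F_mW_{n'_j}(K)$ in $\oplus_iW_{n_i}(K)$ is
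$\oplus_i\fil^F_mW_{n_i}(K)$.
\end{cor}

\begin{proof}
Apply Thm.~\ref{unip} to $U=\oplus_iW_{n_i}$, once with $\iota$ the identity and
once with $\iota=h$.
\end{proof}

\end{document}
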